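\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\title{On a question of Stembridge about monomial immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stembridge asked in 1992 whether the monomial immanant of a partition with at most $r$ parts is nonnegative on every matrix whose minors of order at most $r$ are nonnegative. The answer is known to be yes for rectangles and for hooks. We prove that it is yes for all partitions $(ab,b^k)$, a family that contains both, and that the bound on the order of the minors is sharp. For Hessenberg matrices we answer the question for every partition. The general case remains open.
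\end{abstract}

\maketitle

\section{Introduction}

Every class function $\chi$ of the symmetric group $S_n$ defines a function of an $n\times n$ matrix $A=(a_{ij})$, called an \emph{immanant}:
\[
\chi[A]:=\sum_{w\in S_n}\chi(w)\,a_{1,w(1)}\cdots a_{n,w(n)}.
\]
The sign character gives the determinant and the trivial character gives the permanent.

We write $m_\lambda$, $e_\lambda$, $h_\lambda$ and $p_\lambda$ for the monomial, elementary, complete and power sum symmetric functions, $\ell(\lambda)$ for the number of parts of $\lambda$, and $\cyc(w)$ for the cycle type of $w$. The \emph{monomial characters} $\phi^\lambda$, for $\lambda\vdash n$, are defined by either of the equivalent identities
\begin{equation}
\label{eq:defphi}
p_{\cyc(w)}=\sum_{\lambda\vdash n}\phi^\lambda(w)h_\lambda,
\qquad
m_\lambda=\frac1{n!}\sum_{w\in S_n}\phi^\lambda(w)p_{\cyc(w)},
\end{equation}
and $\phi^\lambda[A]$ is called a \emph{monomial immanant}.

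These immanants can be read off from eigenvalues. For a symmetric function $f$ and a square matrix $B$, let $f(B)$ be the value of $f$ at the eigenvalues of $B$, so that $p_j(B)=\tr(B^j)$. Let $Z=\diag(z_1,\ldots,z_n)$ be a diagonal matrix of variables. In the coefficient of $z_1\cdots z_n$ in $p_\mu(ZA)$, each product $\prod_i a_{i,w(i)}$ with $\cyc(w)=\mu$ appears with multiplicity equal to the order of the centralizer of $w$, and no other product appears. Hence
\begin{equation}
\label{eq:coefficient}
\phi^\lambda[A]=[z_1\cdots z_n]\,m_\lambda(ZA).
\end{equation}

\begin{Def}
A real matrix, not necessarily square, is $\TP_r$ if all its minors of order at most $r$ are nonnegative. It is \emph{totally nonnegative} if it is $\TP_r$ for every $r$.
\end{Def}

Stembridge proved in \cite{Ste91} that the immanants of irreducible characters are nonnegative on totally nonnegative matrices. Irreducible characters are nonnegative combinations of monomial characters, and he went on to propose the following refinement.

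\begin{conjecture}[{\cite[Conjecture 2.1]{Ste92}}]
\label{conj:stembridge}
If $A$ is totally nonnegative, then $\phi^\lambda[A]\geq 0$ for every $\lambda\vdash n$.
\end{conjecture}

Conjecture \ref{conj:stembridge} would follow from Haiman's conjecture on monomial characters of Kazhdan--Lusztig elements \cite{Haiman}, and it implies the Stanley--Stembridge conjecture, now a theorem of Hikita \cite{Hikita}. It was proved for partitions with two columns by Clearman, Shelton and Skandera \cite{CSS} and for partitions with two rows by Ganesh and Nguyen \cite{GN}. A proof for all partitions has been announced by Tang (see \cite[Section 1.2]{Pyl}).

These statements assume that all minors of $A$ are nonnegative, but some shapes need much less. For instance, $\phi^{(n)}[A]$ is $n$ times the sum of the weights of the $n$-cycles, so it is nonnegative as soon as the entries of $A$ are. Stembridge asked whether the number of parts always determines which minors matter.

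\begin{Question}[{\cite[Question 2.9]{Ste92}}]
\label{q:stembridge}
If $A$ is $\TP_r$ and $\ell(\lambda)\leq r$, is $\phi^\lambda[A]\geq0$?
\end{Question}

The case $r=n$ is Conjecture \ref{conj:stembridge}. For smaller $r$ the matrix may have negative minors, and then it is not the path matrix of a planar network with nonnegative weights. This removes the usual tool for such inequalities. Stembridge \cite{Ste92} gave a positive answer for rectangles and for $(2,1^{n-2})$, and he checked the case $r=2$ for $n\leq5$. Recently Dong, Wu and Gao \cite{DWG} gave a positive answer for all hooks $(a,1^k)$.

We do not settle Question \ref{q:stembridge} in full. We answer it for a three-parameter family of partitions and arbitrary matrices, and for arbitrary partitions and Hessenberg matrices.

\subsection{Results}

We call $(ab,b^k)$ a \emph{dilated hook}. It is a rectangle when $a=1$ and a hook when $b=1$.

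\begin{theorem}
\label{thm:main}
Let $a,b\geq1$ and $k\geq0$, and set $\lambda=(ab,b^k)$ and $n=(a+k)b$. Let $r\geq 1$. Then $\phi^\lambda[A]\geq0$ for every $n\times n$ matrix $A$ that is $\TP_r$ if and only if $r\geq k+1$.
\end{theorem}

Positivity comes from a stronger statement about products of different matrices.

\begin{theorem}
\label{thm:product}
Let $a,b\geq1$ and $k\geq0$. Let $A_1,\ldots,A_b$ be $\TP_{k+1}$ matrices such that $A_1\cdots A_b$ is defined and square, and let $Z_1,\ldots,Z_b$ be diagonal matrices of independent variables of the appropriate sizes. Then the polynomial
\[
m_{(a,1^k)}(Z_1A_1Z_2A_2\cdots Z_bA_b)
\]
has nonnegative coefficients.
\end{theorem}

For $a=1$ this is a consequence of the Cauchy--Binet formula, and for $b=1$ it is equivalent to the theorem of \cite{DWG}. Stretching of partitions in the totally nonnegative setting is discussed in \cite{Pyl}.

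We take two ideas from \cite{DWG}. The first is to mark a vertex of the long cycle, and the second is to lower $k$ by a Schur complement at an extreme index. With several matrices, opening the cycle at the marked vertex produces a walk whose two ends move to different factors during the elimination. Moreover, the elimination leaves a term of the same size as the original, to which induction does not apply. We therefore eliminate once at the largest indices and once at the smallest. This gives an inequality $R\geq\theta R$ for the leftover term $R$, where $\theta$ is a product of two cross-ratios of matrix entries. After a small perturbation $\theta<1$, and so $R\geq0$.

A matrix is \emph{Hessenberg} if $a_{ij}=0$ whenever $j>i+1$, or if its transpose has this property.

\begin{theorem}
\label{thm:hessenberg}
If $A$ is an $n\times n$ Hessenberg matrix that is $\TP_r$, then $\phi^\lambda[A]\geq0$ for every $\lambda\vdash n$ with $\ell(\lambda)\leq r$.
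\end{theorem}

Theorems \ref{thm:main} and \ref{thm:product} are proved in Section \ref{sec:main} and Theorem \ref{thm:hessenberg} in Section \ref{sec:hessenberg}. The proofs use only linear algebra and standard identities of symmetric functions.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:product}}
\label{sec:main}

We first collect the operations on $\TP_r$ matrices that we need.

\begin{lemma}
\label{lem:operations}
Let $M$ be a $\TP_r$ matrix.
\begin{enumerate}
\item The matrix remains $\TP_r$ if we delete a row or a column, if we insert a copy of a row or a column next to the original, or if we reverse the order of the rows and of the columns simultaneously.
\item The matrix remains $\TP_r$ if we add $\varepsilon>0$ to its top left or bottom right entry.
\item If $M=\left(\begin{smallmatrix}F&u\\ v&s\end{smallmatrix}\right)$ with $s>0$ a scalar, then the Schur complement $F-uv/s$ is $\TP_{r-1}$.
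\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is clear. In item (2), a minor containing the corner increases by $\varepsilon$ times a smaller minor, and the other minors are unchanged. In item (3), each minor of $F-uv/s$ is $1/s$ times the minor of $M$ on the same rows and columns together with the last row and the last column.
\end{proof}

Fix $b\geq1$. A \emph{cyclic system} $\A=(V_t,A_t)_{t\in\mathbb{Z}/b}$ consists of pairwise disjoint finite totally ordered sets $V_t$, and of real matrices $A_t$ with rows indexed by $V_t$ and columns indexed by $V_{t+1}$. We say that $\A$ is $\TP_r$ if every $A_t$ is. We attach a variable $z_x$ to each $x\in V:=\bigsqcup_t V_t$ and write
\[
Z_t:=\diag(z_x;\,x\in V_t),\qquad z_V:=\prod_{x\in V}z_x,\qquad B:=Z_1A_1\cdots Z_bA_b.
\]
The values $f(B)$ of symmetric functions do not change when the factors of $B$ are permuted cyclically.

Let $k\geq0$ and $l\geq1$. We say that $\A$ has \emph{type} $(k,l)$ if, for every $t$,
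\[
|V_t|=k+|\{i;\ 1\leq i\leq l,\ i\equiv t \bmod b\}|.
\]
For such a system, a row vector $\rho$ indexed by $V_1$, and a column vector $\sigma$ indexed by $V_l$, we define
\begin{equation}
\label{eq:defK}
K_\A(\rho,\sigma):=[z_V]\sum_{i=0}^k(-1)^ie_{k-i}(B)\;\rho\,B^iP\,\sigma,
\qquad P:=Z_1A_1Z_2\cdots A_{l-1}Z_l.
\end{equation}
This is bilinear in $(\rho,\sigma)$ and does not depend on the orders of the sets $V_t$. Note that $B^iP=Z_1A_1Z_2\cdots A_{l+ib-1}Z_{l+ib}$.

We regard $\rho$ as an extra row for $A_0$ and $\sigma$ as an extra column for $A_l$. The number of rows of $A_0$ equals the number of columns of $A_l$, since
\[
|V_0|=|V_{l+1}|=k+\lfloor l/b\rfloor=:N.
\]

\begin{Def}
Let $0\leq j\leq N$. The pair $(\rho,\sigma)$ is \emph{aligned at $j$} if inserting $\rho$ after the first $j$ rows of $A_0$ gives a $\TP_{k+1}$ matrix, and inserting $\sigma$ after the first $j$ columns of $A_l$ gives a $\TP_{k+1}$ matrix. The two insertions are made separately, even if $l\equiv0 \bmod b$. The pair is \emph{aligned} if it is aligned at some $j$.
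\end{Def}

The main work is in the following proposition.

\begin{proposition}
\label{prop:aligned}
If $\A$ is a $\TP_{k+1}$ cyclic system of type $(k,l)$ and $(\rho,\sigma)$ is aligned, then $K_\A(\rho,\sigma)\geq0$.
\end{proposition}

The induction will use two recurrences and an explicit formula for $l\leq b$. Assume that $l\geq2$. For $x\in V_1$, let $\A^x$ be the system obtained by deleting $x$ and then lowering every index $t$ by one. For $y\in V_l$, let $\A_y$ be the system obtained by deleting $y$. Both have type $(k,l-1)$. Expanding the first factor $Z_1$ of $B^iP$ in Equation \eqref{eq:defK}, or its last factor $Z_{l+ib}$, we get
\begin{equation}
\label{eq:recurrence}
\begin{aligned}
K_\A(\rho,\sigma)&=\sum_{x\in V_1}\rho_x\,K_{\A^x}(A_1[x,\cdot],\sigma)\\
&=\sum_{y\in V_l}\sigma_y\,K_{\A_y}(\rho,A_{l-1}[\cdot,y]).
\end{aligned}
\end{equation}
Indeed, once $z_x$ or $z_y$ has been used, we may set it to zero in all other factors. Here and below, vectors are restricted to the remaining indices without change of notation.

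\begin{lemma}
\label{lem:short}
Let $\A$ have type $(k,l)$ with $l\leq b$. Then
\[
K_\A(\rho,\sigma)=
\begin{cases}
\displaystyle \rho\,\adj(A_0)\,\sigma\prod_{t\neq0}\det A_t&\text{if }l=b,\\[3ex]
\displaystyle \det\begin{pmatrix}A_0\\ \rho\end{pmatrix}\det\begin{pmatrix}A_l&\sigma\end{pmatrix}\prod_{t\neq0,l}\det A_t&\text{if }l<b,
\end{cases}
\]
where $t$ runs through $\mathbb{Z}/b$ and empty determinants equal $1$.
\end{lemma}
\begin{proof}
The sets $V_1,\ldots,V_l$ have $k+1$ elements and $V_{l+1},\ldots,V_b$ have $k$ elements. Write $B=PE$. Both $P$ and $E$ are square of order $k+1$. By the Cayley--Hamilton theorem,
\[
\sum_{i=0}^k(-1)^ie_{k-i}(B)B^iP=\adj(B)P=\adj(E)\adj(P)P=\det(P)\adj(E).
\]
If $l=b$, then $E=A_0$ and the formula follows. If $l<b$, then $E=A_lFA_0$, where $F=Z_{l+1}A_{l+1}\cdots Z_b$ is square of order $k$. In particular $\det E=0$, so that
\[
\rho\,\adj(E)\,\sigma=\det(E+\sigma\rho)
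=\det\left[\begin{pmatrix}A_l&\sigma\end{pmatrix}\begin{pmatrix}F&0\\0&1\end{pmatrix}\begin{pmatrix}A_0\\ \rho\end{pmatrix}\right].
\]
The three factors are square, and the formula follows again.
\end{proof}

We now describe the elimination. Let $\A$ have type $(k,l)$ with $k\geq1$, so that every $V_t$ is nonempty. Denote by $\rho^+$ the last row of $A_0$ and by $\sigma^+$ the last column of $A_l$, and set
\[
R_\A:=K_\A(\rho^+,\sigma^+).
\]
If $\A$ is $\TP_{k+1}$, then $(\rho^+,\sigma^+)$ is aligned at $N$, so $R_\A\geq0$ is a special case of Proposition \ref{prop:aligned}.

Let $w_t:=\max V_t$, and call $s_t:=A_t[w_t,w_{t+1}]$ the \emph{pivots} of $\A$. Assume that they are positive. Let $C_t$ be the Schur complement of $A_t$ at its bottom right entry. Then $\C=(V_t\setminus\{w_t\},C_t)$ is a cyclic system of type $(k-1,l)$. We decompose
\[
\rho=c(\rho)\rho^++\rho',\qquad\sigma=c(\sigma)\sigma^++\sigma',
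\qquad\text{where }c(\rho):=\frac{\rho_{w_1}}{s_0},\quad c(\sigma):=\frac{\sigma_{w_l}}{s_l}.
\]
The vector $\rho'$ vanishes at $w_1$ and $\sigma'$ vanishes at $w_l$, so we may also regard them as vectors for $\C$. We say that $\rho$ is \emph{admissible} if $c(\rho)$ and all entries of $\rho'$ are nonnegative, and likewise for $\sigma$. Finally, we define the bilinear form
\[
D_\A(\rho,\sigma):=K_\A(\rho,\sigma)-s_1\cdots s_b\,K_\C(\rho',\sigma').
\]

\begin{lemma}
\label{lem:elimination}
Let $k,l\geq1$, and assume that Proposition \ref{prop:aligned} holds for all types $(k,l')$ with $l'<l$. Let $\A$ be a $\TP_{k+1}$ cyclic system of type $(k,l)$ with positive pivots. If $\rho$ and $\sigma$ are admissible, then
\[
D_\A(\rho,\sigma)\geq c(\rho)c(\sigma)R_\A.
\]
\end{lemma}
\begin{proof}
We use induction on $l$ and distinguish three cases.
\begin{itemize}
\item Case 1. Assume that $l<b$. We compare the formulas of Lemma \ref{lem:short} for $\A$ and $\C$. We have $\det A_t=s_t\det C_t$ for $t\neq0,l$. Exchanging the last two rows, or the last two columns, before taking the Schur complement gives
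\[
\det\begin{pmatrix}A_0\\ \rho\end{pmatrix}=-s_0\det\begin{pmatrix}C_0\\ \rho'\end{pmatrix},
\qquad
\det\begin{pmatrix}A_l&\sigma\end{pmatrix}=-s_l\det\begin{pmatrix}C_l&\sigma'\end{pmatrix}.
\]
Hence $D_\A=0$. Also $R_\A=0$, because one of its determinants has a repeated row.

\item Case 2. Assume that $l=b$. The vector $\rho^+\adj(A_0)$ is supported at $w_0=w_l$, and $\adj(A_0)\sigma^+$ is supported at $w_1$. By Lemma \ref{lem:short}, $K_\A(\rho^+,\sigma')=K_\A(\rho',\sigma^+)=0$. Adding $\sigma'\rho'$ to $A_0$ changes neither its last row nor its last column, so
\begin{align*}
\rho'\adj(A_0)\sigma'&=\det(A_0+\sigma'\rho')-\det A_0\\
&=s_0\bigl(\det(C_0+\sigma'\rho')-\det C_0\bigr)=s_0\,\rho'\adj(C_0)\sigma'.
\end{align*}
Therefore $K_\A(\rho',\sigma')=s_1\cdots s_bK_\C(\rho',\sigma')$, and bilinearity gives $D_\A(\rho,\sigma)=c(\rho)c(\sigma)R_\A$.

\item Case 3. Assume that $l>b$. Since $(\rho^+)'=0$, we have $D_\A(\rho^+,\sigma^+)=R_\A$, and so
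\begin{equation}
\label{eq:split}
D_\A(\rho,\sigma)=D_\A(\rho',\sigma)+c(\rho)D_\A(\rho^+,\sigma')+c(\rho)c(\sigma)R_\A.
\end{equation}
Deleting an index different from all the $w_t$ preserves the pivots and commutes with the Schur complements. For $x\in V_1\setminus\{w_1\}$ we have $A_1[x,\cdot]'=C_1[x,\cdot]$ in the system $\A^x$. For $y\in V_l\setminus\{w_l\}$ we have $A_{l-1}[\cdot,y]'=C_{l-1}[\cdot,y]$ in the system $\A_y$. Applying Equation \eqref{eq:recurrence} to both $\A$ and $\C$, we find
\begin{align*}
D_\A(\rho',\sigma)&=\sum_{x\in V_1\setminus\{w_1\}}\rho'_x\,D_{\A^x}(A_1[x,\cdot],\sigma),\\
D_\A(\rho^+,\sigma')&=\sum_{y\in V_l\setminus\{w_l\}}\sigma'_y\,D_{\A_y}(\rho^+,A_{l-1}[\cdot,y]).
\end{align*}
The matrices $A_t$ and $C_t$ have nonnegative entries, because $k+1\geq2$. Thus $A_1[x,\cdot]$ and $A_{l-1}[\cdot,y]$ are admissible, and so are the restrictions of $\sigma$ and $\rho^+$. The systems $\A^x$ and $\A_y$ have type $(k,l-1)$, so $R_{\A^x}$ and $R_{\A_y}$ are nonnegative by hypothesis. By induction, every term in the two sums is nonnegative. Equation \eqref{eq:split} now gives the result.\qedhere
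\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aligned}]
We use induction on $k$ and, for fixed $k$, on $l$. If $k=0$, then $K_\A(\rho,\sigma)=[z_V]\rho P\sigma$ is a sum of products of nonnegative numbers. Let $k\geq1$, so that $N\geq1$.

Assume first that the pivots are positive and that $(\rho,\sigma)$ is aligned at some $j<N$. After we insert $\rho$ in $A_0$, the bottom right entry is still $s_0$. The Schur complement at this entry is $C_0$ with $\rho'$ inserted after its first $j$ rows. The analogous statement holds for $\sigma$. By Lemma \ref{lem:operations}, the system $\C$ is $\TP_k$, the pair $(\rho',\sigma')$ is aligned for $\C$, and $\rho$ and $\sigma$ are admissible. By induction $K_\C(\rho',\sigma')\geq0$, so Lemma \ref{lem:elimination} gives
\begin{equation}
\label{eq:bound}
K_\A(\rho,\sigma)\geq c(\rho)c(\sigma)R_\A.
\end{equation}

We claim that $R_\A\geq0$ for every $\TP_{k+1}$ system of type $(k,l)$. By Lemma \ref{lem:short}, $R_\A=0$ if $l<b$, and $R_\A=s_0\prod_t\det A_t\geq0$ if $l=b$. Let $l>b$, so that every $V_t$ has at least two elements. By Lemma \ref{lem:operations} and continuity, we may add $\varepsilon>0$ to the top left and bottom right entries of every $A_t$. Then the four corner entries
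\[
\begin{pmatrix}\alpha_t&\beta_t\\ \gamma_t&s_t\end{pmatrix}
\]
of $A_t$ satisfy $\alpha_t,s_t>0$ and $0\leq\beta_t\gamma_t<\alpha_ts_t$.

Let $\rho^-$ be the first row of $A_0$, let $\sigma^-$ be the first column of $A_l$, and set $L:=K_\A(\rho^-,\sigma^-)$. The pair $(\rho^-,\sigma^-)$ is aligned at $0$, so \eqref{eq:bound} applies to it. Reversing the orders of all the $V_t$ gives another $\TP_{k+1}$ system with positive pivots, in which $L$ and $R_\A$ exchange roles. We obtain
\[
L\geq\frac{\beta_0\gamma_l}{s_0s_l}R_\A
\qquad\text{and}\qquad
R_\A\geq\frac{\gamma_0\beta_l}{\alpha_0\alpha_l}L.
\]
Consequently
\[
R_\A\geq\theta R_\A,\qquad\text{where }\theta=\frac{\beta_0\gamma_0}{\alpha_0s_0}\cdot\frac{\beta_l\gamma_l}{\alpha_ls_l}<1,
\]
which proves the claim.

Finally, let $\A$ and $(\rho,\sigma)$ be as in the statement, with the pair aligned at $j$. If $j=N$ we reverse all the orders, which replaces $j$ by $0$. So we may assume that $j<N$. Add $\varepsilon>0$ to every pivot. Since $s_0$ and $s_l$ are the bottom right entries of the two extended matrices, the pair remains aligned at $j$. By \eqref{eq:bound} and the claim, $K_\A(\rho,\sigma)\geq0$ for the perturbed system. Letting $\varepsilon\to0$ finishes the proof.
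\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The matrices $A_t$ form a cyclic system. The polynomial $m_{(a,1^k)}(B)$ is homogeneous of degree $a+k$ in the variables of each $V_t$. Fix a monomial $\prod_x z_x^{d_x}$ with these degrees, and replace each $x$ by $d_x$ consecutive copies, repeating its row and its column. The new system is $\TP_{k+1}$. Its power sums $p_j(B)$ are obtained from the old ones by substituting for $z_x$ the sum of the variables of the copies of $x$. So the coefficient of the product of all the new variables is $\prod_xd_x!$ times the coefficient that we fixed. It therefore suffices to prove that $[z_V]\,m_{(a,1^k)}(B)\geq0$ when every $V_t$ has $a+k$ elements.

If $a=1$, this coefficient is $\prod_t\det A_t\geq0$. Let $a\geq2$ and $l:=ab-1\geq1$. We have
\[
m_{(a,1^k)}=\sum_jx_j^a\,e_k(x_1,\ldots,x_{j-1},x_{j+1},\ldots)=\sum_{i=0}^k(-1)^ie_{k-i}\,p_{a+i}.
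\]
Computing the trace on $V_0$, and noting that $A_l=A_{b-1}$, we get
\[
p_{a+i}(B)=\sum_{v\in V_0}z_v\;A_0[v,\cdot]\,Z_1A_1Z_2\cdots Z_{l+ib}\,A_l[\cdot,v].
\]
Hence
\begin{equation}
\label{eq:marked}
[z_V]\,m_{(a,1^k)}(B)=\sum_{v\in V_0}K_{\A\setminus v}\bigl(A_0[v,\cdot],A_l[\cdot,v]\bigr),
\end{equation}
where $\A\setminus v$ is obtained by deleting $v$. This system has $k+a-1$ indices in $V_0$ and $k+a$ in every other $V_t$, so it has type $(k,l)$. Since $V_{l+1}=V_0$, the row and the column of $v$ were removed from the same position. The pair in Equation \eqref{eq:marked} is thus aligned at $j=|\{u\in V_0;\ u<v\}|$. By Proposition \ref{prop:aligned}, every summand is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $A$ is $\TP_{k+1}$. Since $m_\lambda(x_1,x_2,\ldots)=m_{(a,1^k)}(x_1^b,x_2^b,\ldots)$, we have
\[
m_\lambda(ZA)=m_{(a,1^k)}\bigl((ZA)^b\bigr).
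\]
We apply Theorem \ref{thm:product} with $A_1=\cdots=A_b=A$, and then set $Z_1=\cdots=Z_b=Z$. It follows that $m_\lambda(ZA)$ has nonnegative coefficients, and $\phi^\lambda[A]\geq0$ by Equation \eqref{eq:coefficient}.

The converse holds for any partition $\lambda\vdash n$ with $\ell(\lambda)>r$. Let $U$ be the $n\times r$ Vandermonde matrix $(i^{j-1})$, all of whose minors are positive, and let $M=UU^{T}$. By the Cauchy--Binet formula, the minors of $M$ of order at most $r$ are positive. So a small cube centered at $M$ in $\mathbb{R}^{n\times n}$, with edges parallel to the axes, consists of $\TP_r$ matrices. Since $ZM$ has rank at most $r$, we have $m_\lambda(ZM)=0$, and so $\phi^\lambda[M]=0$.

The polynomial $A\mapsto\phi^\lambda[A]$ is nonzero and has degree at most one in each entry. Hence it does not vanish at all the vertices of the cube, while its average over these vertices is $\phi^\lambda[M]=0$. It is therefore negative at one of them.
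\end{proof}

\section{Proof of Theorem \ref{thm:hessenberg}}
\label{sec:hessenberg}

Immanants are invariant under transposition, so we may assume that $a_{ij}=0$ for $j>i+1$.

Each subset $J\subset\{1,\ldots,n-1\}$ divides $\{1,\ldots,n\}$ into $d=n-|J|$ consecutive intervals $[u_1,v_1],\ldots,[u_d,v_d]$, where $j$ and $j+1$ lie in the same interval exactly when $j\in J$. Let $w_J$ be the product of the cycles $(u_i,u_i+1,\ldots,v_i)$. The $w_J$ are the only permutations with $w(j)\leq j+1$ for all $j$, so
\[
\phi^\lambda[A]=\sum_J\phi^\lambda(w_J)\wt(J),
\qquad
\wt(J):=\prod_{j\in J}a_{j,j+1}\prod_{i=1}^da_{v_i,u_i}.
\]
We also define
\[
M_J(A):=\det(a_{v_i,u_{i'}})_{i,i'=1}^d\prod_{j\in J}a_{j,j+1},
\qquad
F_J:=\sum_{I\subset J}p_{\cyc(w_I)}.
\]

\begin{lemma}
\label{lem:expansion}
We have $\sum_{\lambda\vdash n}\phi^\lambda[A]\,h_\lambda=\sum_JM_J(A)F_J$.
\end{lemma}
\begin{proof}
The matrix $(a_{v_i,u_{i'}})$ is again Hessenberg, with superdiagonal entries $a_{v_i,v_i+1}$. A term of its determinant is specified by the superdiagonal entries that it uses, that is, by a subset of the complement of $J$. Each such entry merges two consecutive intervals and contributes a sign. This gives
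\[
M_J(A)=\sum_{I\supset J}(-1)^{|I\setminus J|}\wt(I).
\]
By M\"obius inversion, $\wt(I)=\sum_{J\supset I}M_J(A)$. Using Equation \eqref{eq:defphi}, we conclude that
\[
\sum_\lambda\phi^\lambda[A]\,h_\lambda=\sum_I\wt(I)\,p_{\cyc(w_I)}=\sum_JM_J(A)F_J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessenberg}]
Let $f_m$ be the sum of $p_{\mu_1}p_{\mu_2}\cdots$ over all compositions $\mu$ of $m$. Then $F_J=\prod_{i=1}^df_{v_i-u_i+1}$. With $H(t)=\sum_{j\geq0}h_jt^j$, we have $\sum_{j\geq1}p_jt^j=tH'(t)/H(t)$, and therefore
\[
\sum_{m\geq0}f_mt^m=\frac{H(t)}{H(t)-tH'(t)}=\frac{H(t)}{1-\sum_{j\geq2}(j-1)h_jt^j}.
\]
Up to the involution $\omega$, this is Stanley's generating function for the chromatic symmetric functions of paths \cite{Stanley}. It shows that every $f_m$ is a nonnegative combination of the $h_\mu$.

As $F_J$ is a product of $d$ such factors of positive degree, the coefficient of $h_\lambda$ in $F_J$ is nonnegative, and it vanishes unless $d\leq\ell(\lambda)$. If $d\leq\ell(\lambda)\leq r$, then $M_J(A)$ is a product of entries of $A$ and a minor of order at most $r$, so $M_J(A)\geq0$. The theorem follows from Lemma \ref{lem:expansion}.
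\end{proof}

\subsection{The remaining cases}
The smallest partition for which neither our results nor those of \cite{Ste92} and \cite{DWG} answer Question \ref{q:stembridge} is $(2,2,1)$. It has the form $(c,b^k)$, up to the order of the parts, with $b\nmid c$.

Proposition \ref{prop:aligned} makes no divisibility assumption. Divisibility enters only in Equation \eqref{eq:marked}, where it forces the row and the column of the marked vertex to be inserted at the same position. Some condition on the positions is necessary. If $l<b$ and the two insertions are made at positions $j$ and $j'$, Lemma \ref{lem:short} shows that $K_\A(\rho,\sigma)$ is zero or has sign $(-1)^{j-j'}$. An extension of our argument to $b\nmid c$ would therefore have to find cancellation between different cyclic systems.

\begin{thebibliography}{DWG26}

\bibitem[CSS11]{CSS}
S.~Clearman, B.~Shelton and M.~Skandera, \emph{Path tableaux and combinatorial interpretations of immanants for class functions on $S_n$}, FPSAC 2011, DMTCS Proc. \textbf{AO} (2011), 233--244.

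\bibitem[DWG26]{DWG}
X.~Dong, T.~Wu and X.~Gao, \emph{On the nonnegativity of monomial immanants for hook partitions}, preprint (2026), arXiv:2609.36665.

\bibitem[GN26]{GN}
A.~Mangudy Venkata Ganesh and S.~Nguyen, \emph{Stembridge's monomial characters conjecture for two-row partitions}, preprint (2026), arXiv:2612.02797.

\bibitem[Hai93]{Haiman}
M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem[Hik24]{Hikita}
T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, preprint (2024), arXiv:2410.12758.

\bibitem[Pyl26]{Pyl}
P.~Pylyavskyy, \emph{Cylindrical dimers and monomial immanants}, preprint (2026), arXiv:2611.29860.

\bibitem[Sta95]{Stanley}
R.~P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem[Ste91]{Ste91}
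J.~R. Stembridge, \emph{Immanants of totally positive matrices are nonnegative}, Bull. London Math. Soc. \textbf{23} (1991), 422--428.

\bibitem[Ste92]{Ste92}
J.~R. Stembridge, \emph{Some conjectures for immanants}, Canad. J. Math. \textbf{44} (1992), 1079--1099.

\end{thebibliography}

\end{document}
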